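\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\semis}{\mathrm{ss}}
\newcommand{\s}{\mathsf{S}}
\newcommand{\lef}{\mathsf{L}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
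\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Pure cohomology and motivic structures on $\Mb_{g,n}$ in degrees at most fifteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canning, Larson, and Payne that determines the Hodge structures and $\ell$-adic Galois representations occurring in $H^k(\Mb_{g,n})$ for $k = 13$, $14$, and $15$. It requires no Chow ring calculations, Mukai models, Siegel modular forms, or computer data. The base cases in genus $2$ come from exchanging the branch points and the marked points of a hyperelliptic curve, which shows that the pure cohomology of the moduli space of $n$-pointed hyperelliptic curves is of Tate type for $n \leq 4g+5$. The pentagonal locus in genus $7$ is affine and contributes nothing.
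\end{abstract}

\maketitle

\section{Introduction}

Chenevier and Lannes classified the algebraic cuspidal automorphic representations of level one and motivic weight at most $22$ \cite[Theorem~F]{ChenevierLannes}. Because $\Mb_{g,n}$ has good reduction at every prime, standard conjectures turn their classification into a short list of the Hodge structures and Galois representations that can occur in its low degree cohomology. This list was verified in degrees up to $12$ in \cite{AC, BFP, CLP11}, and in degrees $13$, $14$, and $15$ by Canning, Larson, and Payne \cite{CLP}. Our purpose is to give a simpler proof of the latter result.

All cohomology has rational coefficients and carries both its Hodge structure and, after tensoring with $\qq_\ell$, its Galois action. The superscript $\semis$ denotes semi-simplification. Set $\lef := H^2(\pp^1)$ and $\s_{12} := H^{11}(\Mb_{1,11})$.

\begin{thm}[{\cite[Theorem~1.1]{CLP}}] \label{thm:main}
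As Hodge structures and as $\ell$-adic Galois representations,
\[
H^{13}(\Mb_{g,n})^{\semis} \cong \bigoplus \lef\s_{12} \qquad \text{and} \qquad H^{14}(\Mb_{g,n})^{\semis} \cong \bigoplus \lef^7
\]
for all $g$ and $n$, and $H^{15}(\Mb_{g,n})^{\semis} \cong \bigoplus \lef^2 \s_{12}$ whenever $g \geq 2$.
\end{thm}

\noindent Like \cite{CLP}, we follow the inductive method of Arbarello and Cornalba \cite{AC}. The classes that the boundary does not detect form the \emph{pure cohomology} $P^k(\M_{g,n})$, where
\[
P^k(X) := \gr^W_k H^k_c(X).
\]
The main step is to show that these groups are of \emph{Tate type}, meaning that their composition factors are powers of $\lef$.

\begin{thm} \label{thm:pure}
If $g \neq 1$ and $k \leq 15$, then $P^k(\M_{g,n})$ is of Tate type. In particular, it vanishes when $k$ is odd.
\end{thm}

Vanishing theorems for mapping class groups reduce Theorem~\ref{thm:pure} to finitely many pairs $(g,n)$, and these base cases are the difficult part. In \cite{CLP}, most of them are deduced from the Chow--K\"unneth generation results of \cite{CLhyp, CL} by a decomposition of the diagonal. Genus $7$ needs a further study of the tetragonal locus and a pointed version of Mukai's construction \cite[Section~5]{CLP}. Genus $2$ needs Petersen's determination of the cohomology of local systems on $\mathcal{A}_2$ \cite{Petersen}, computer calculations of Bergstr\"om and Faber, and an analysis of the relations among $891$ decorated graphs \cite[Sections~2 and~7]{CLP}. See \cite{Larson, Payne} for surveys, and \cite{CLPW, BIKL} for subsequent work on degrees $13$ and $15$.

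We use none of these results, and prove all of the base cases directly. The principal new ingredient concerns the moduli space $\Hyp_{g,n}$ of smooth $n$-pointed hyperelliptic curves.

\begin{thm} \label{thm:hyp}
If $g \geq 2$ and $n \leq 4g+5$, then $P^k(\Hyp_{g,n})$ is of Tate type for all $k$.
\end{thm}

\noindent The Chow-theoretic method reaches $n \leq 2g+6$ \cite{CLhyp, CL}, which stops at $10$ markings in genus $2$. Theorem~\ref{thm:hyp} reaches the $13$ markings that are needed. It is sharp in genus $2$, because $\Mb_{2,14}$ has nonzero holomorphic $17$-forms \cite[Section~3.5]{FP}. The proof is a geometric form of quadratic reciprocity for polynomials. The corresponding manipulations of character sums are familiar from Bergstr\"om's point counts \cite{Bergstrom} and from the multiple Dirichlet series of Diaconu and Pa\c{s}ol \cite{DP}.

There are three further simplifications. First, we apply the stratification method of Canning and Larson \cite{CL} to $P^k$ itself rather than to Chow groups. No classes then have to be identified, and the plane, trigonal, and tetragonal loci can be treated together. Second, the pentagonal locus in $\M_7$ is affine of dimension $18$, so it can be ignored. Affine strata in genus at most $5$ were found in a similar way in \cite{FL, FoP}. Third, we exclude the weight $16$ cusp form from genus $2$ by a few lines of linear algebra. These arguments prove Theorem~\ref{thm:main} in full, but they do not recover the separate results of \cite{CLP} on tautological classes and Chow rings.

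\section{Preliminaries}

This section collects the formal properties of pure cohomology and recalls the classical description of it in genus $1$.

Fix a prime $\ell$. A \emph{motivic structure} is a rational mixed Hodge structure $V$ with a continuous action of $\mathrm{Gal}(\overline{\qq}/\qq)$ on $V \otimes \qq_\ell$ that preserves the weight filtration. Motivic structures form an abelian category in which every object has finite length and $\gr^W_k$ is exact. We take composition factors in this category, and so treat the Hodge and Galois statements at the same time.

\subsection{The pure Tate property}
By a \emph{space} we mean a separated Deligne--Mumford stack of finite type over $\qq$. Nilpotents play no role, and we always take reduced structures. A \emph{stratification} consists of the successive differences in a finite chain of closed substacks.

\begin{definition}
A space $X$ has the \emph{pure Tate property} (PTP) if $P^k(X)$ is of Tate type for all $k$.
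\end{definition}

The weights of $H^k_c$ are at most $k$ \cite{HodgeIII}. Hence, for $Z \subset X$ closed, applying $\gr^W_k$ to the excision sequence gives an exact sequence
\begin{equation} \label{eq:excision}
0 \to P^k(X \smallsetminus Z) \to P^k(X) \to P^k(Z).
\end{equation}
The next lemma is a cohomological counterpart of the properties in \cite[Section~3.1]{CL}.

\begin{lem} \label{lem:formal}
Let $X$ and $Y$ be spaces.
\begin{enumerate}
\item \label{it:open} If $X$ has the PTP, then so does every open substack of $X$.
\item \label{it:strata} If $X$ is stratified by spaces with the PTP, then $X$ has the PTP.
\item \label{it:proper} If $Y \to X$ is proper and surjective, then $P^k(X) \to P^k(Y)$ is injective. Thus $X$ has the PTP if $Y$ does.
\item \label{it:bundle} If $Y \to X$ is an affine bundle or a $\Gm$-torsor, then $X$ has the PTP if and only if $Y$ does.
\item \label{it:torsor} Let $Y \to X$ be a torsor under a connected linear algebraic group $G$ with a split maximal torus. Then $X$ has the PTP if $Y$ does.
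\end{enumerate}
\end{lem}

\begin{proof}
Parts \eqref{it:open} and \eqref{it:strata} follow from \eqref{eq:excision}. For \eqref{it:proper}, pass to coarse spaces and let $Y_p$ be the $(p+1)$-fold fiber power of $Y$ over $X$. Cohomological descent gives a spectral sequence $E_1^{p,q} = H^q_c(Y_p) \Rightarrow H^{p+q}_c(X)$. The kernel of $H^k_c(X) \to H^k_c(Y)$ comes from the terms with $q < k$, so its weights are less than $k$.

For an affine bundle of rank $r$, we have $P^{k+2r}(Y) \cong \lef^r \otimes P^k(X)$. A $\Gm$-torsor is the complement of the zero section in a line bundle, so \eqref{eq:excision} becomes
\[
0 \to P^{k+2}(Y) \to \lef \otimes P^k(X) \to P^{k+2}(X).
\]
The PTP therefore passes from $X$ to $Y$, and it passes from $Y$ to $X$ by descending induction on $k$. This proves \eqref{it:bundle}.

For \eqref{it:torsor}, choose a split Borel subgroup $G_0 \subset G$. Then $Y \to [Y/G_0]$ is a composition of $\mathbb{G}_a$-torsors and $\Gm$-torsors, and $[Y/G_0] \to X$ is proper and surjective. Apply \eqref{it:bundle} and \eqref{it:proper}.
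\end{proof}

In particular, every variety stratified by affine spaces has the PTP, and $X \times \pp^1$ has the PTP whenever $X$ does.

\subsection{Pure cohomology in genus 1}
Let $\E \to \M_{1,1}$ be the universal elliptic curve, and let $\V$ be the local system formed by the $H^1$ of its fibers. We recall the Eichler--Shimura theorem \cite{DeligneForms}; see also \cite[Section~2]{FP}. We have $H^*_c(\M_{1,1}) = \lef$, in degree $2$. For $m > 0$, the group $H^p_c(\M_{1,1}, \Sym^m \V)$ vanishes unless $p = 1$ and $m$ is even. In that case, it is an extension of a structure $\s_{m+2}$ by $\qq$. Here $\s_{m+2}$ has Hodge types $(m+1,0)$ and $(0,m+1)$, and its rank is twice the dimension of the space of level one cusp forms of weight $m+2$. For $m = 10$, this agrees with the structure $\s_{12}$ of the introduction \cite{Getzler}.

For $m \leq 14$, the only nonzero structures $\s_{m+2}$ are $\s_{12}$ and $\s_{16}$. They have rank $2$ and are irreducible, both as Hodge structures and as Galois representations \cite{Ribet}.

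\begin{lem} \label{lem:genus1}
For $k \leq 15$, every composition factor of $P^k(\M_{1,n})$ is one of
\begin{equation} \label{eq:list}
\qq, \ \lef, \ \ldots, \ \lef^7, \qquad \s_{12}, \ \lef\s_{12}, \ \lef^2\s_{12}, \qquad \s_{16}.
\end{equation}
\end{lem}

\begin{proof}
Since $\M_{1,n}$ is open in the fiber power $\E^{n-1}$, it is enough to consider $H^k_c(\E^{n-1})$. By the K\"unneth formula, the $q$th direct image of $\qq$ along $\E^{n-1} \to \M_{1,1}$ is a sum of local systems $\lef^i \otimes \Sym^m \V$ with $i \geq 0$ and $m + 2i = q$. Now apply the Leray spectral sequence.
\end{proof}

\section{The hyperelliptic locus with at most \texorpdfstring{$4g+5$}{4g+5} marked points}

Here we prove Theorem~\ref{thm:hyp}. The idea is to regard the branch points of a hyperelliptic curve as points moving on a second double cover of $\pp^1$, which is branched at the images of the markings. We begin with a vanishing statement for that second curve.

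Let $T$ be a variety and let $D \to \pp^1 \times T$ be a double cover whose fibers over $T$ are smooth connected curves of genus $\gamma \geq 0$. Write $D^a$ for the $a$-fold fiber power over $T$, and $D^a_\circ$ for the open subset where the $a$ points have distinct images in $\pp^1$. The group $\Gamma := \mu_2^a \rtimes \mathbb{S}_a$ acts on both. Let $\epsilon$ be the character of $\Gamma$ that is nontrivial on each factor $\mu_2$ and trivial on $\mathbb{S}_a$.

\begin{lem} \label{lem:contract}
If $a \geq 2$ and $a > \gamma$, then the $\epsilon$-isotypic part of $P^k(D^a_\circ)$ vanishes for all $k$.
\end{lem}

\begin{proof}
Let $\Delta \cong D^{a-1}$ be the diagonal in $D^a$ where the first two points agree. We claim that the restriction $H^k_c(D^a)^\epsilon \to H^k_c(\Delta)$ is injective. This is a topological statement, so we ignore Tate twists.

Let $p_a \colon D^a \to T$ be the projection, and let $\W := R^1 p_{1*}\qq$. The covering involution acts on the cohomology of a fiber of $D$ by $-1$ in degree $1$ and trivially in degrees $0$ and $2$. By the K\"unneth formula and the Koszul sign rule, the $\epsilon$-isotypic summand of $Rp_{a*}\qq$ is therefore $\bigwedge^a \W[-a]$. Restricting to $\Delta$ and then integrating over the repeated factor gives a morphism
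\[
Rp_{a*}\qq \to Rp_{a-1\,*}\qq \to Rp_{a-2\,*}\qq[-2].
\]
Its component between the $\epsilon$-isotypic summands is the shift of a map of local systems
\[
c \colon \textstyle\bigwedge^a \W \to \bigwedge^{a-2} \W.
\]
On each fiber, $c$ is a nonzero multiple of contraction with the intersection form. The kernel of this contraction is the primitive part of the $a$th exterior power of a symplectic space of dimension $2\gamma$, which is zero because $a > \gamma$. Since $c$ comes from a map of representations of the reductive group $\mathrm{Sp}_{2\gamma}$, it is split injective. It is thus injective on $H^*_c(T, -)$, and the claim follows.

Since $D^a_\circ$ is disjoint from $\Delta$, the claim implies that $H^k_c(D^a_\circ)^\epsilon \to H^k_c(D^a)^\epsilon$ is zero. But this map is injective on $\gr^W_k$, by \eqref{eq:excision}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Put $a := 2g+2$, and let $U \subset \A^{a+1}$ be the space of squarefree binary forms of degree $a$. Let $\C \to U$ be the family of double covers $y^2 = f(x)$ of $\pp^1$, with fiber powers $\C^n$. We have $\Hyp_g \cong [U/G]$ for $G = \GL_2/\mu_{g+1}$ \cite{AV}, and $\Hyp_{g,n}$ is open in $[\C^n/G]$. By Lemma~\ref{lem:formal}, it suffices to prove that $\C^n$ has the PTP for $n \leq 2a+1$. We use induction on $n$, starting from $\C^0 = U$.

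Decompose $P^k(\C^n)$ under the action of $\mu_2^n$. The quotient of $\C^n$ by any one factor $\mu_2$ is $\C^{n-1} \times \pp^1$, which has the PTP. So we need only consider the character $\chi$ that is nontrivial on every factor.

The element $(-1, \ldots, -1)$ acts trivially on cohomology, because it belongs to the connected group $\Gm$ acting by $(f, x_j, y_j) \mapsto (t^2 f, x_j, t y_j)$. Hence the $\chi$-isotypic part vanishes if $n$ is odd. Suppose that $n$ is even, so that $2 \leq n \leq 2a$. We will show that $Z := \C^n/\ker \chi$ has the PTP. This is the double cover of $U \times (\pp^1)^n$ given by
\begin{equation} \label{eq:Z}
y^2 = f(x_1) \cdots f(x_n).
\end{equation}
The locus in $Z$ where $x_i = x_j$ is the image of two copies of $\C^{n-1}$ under finite maps, on which the $j$th point is equal or conjugate to the $i$th. By induction and Lemma~\ref{lem:formal}\eqref{it:strata}--\eqref{it:proper}, it remains to treat the open subset $Z' \subset Z$ where the $x_j$ are distinct.

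Let $T \subset (\A^2)^n$ be the open set of pairwise linearly independent vectors $x_1, \ldots, x_n$, and let $\widetilde Z \subset U \times T \times \A^1$ be defined by \eqref{eq:Z}. Then $\widetilde Z$ is a $\Gm^n$-torsor over $Z'$. It is also a $\Gm$-torsor over its quotient $Z''$ by the action $(f,y) \mapsto (tf, t^{n/2}y)$. By Lemma~\ref{lem:formal}\eqref{it:bundle}, we may replace $Z'$ by $Z''$, which is a double cover of $(U/\Gm) \times T$.

Now let $D \to T$ be the family of double covers
\[
w^2 = h(s) := \prod_{j=1}^n \det(s, x_j).
\]
Its fibers have genus $\gamma = n/2 - 1 < a$. Given points $(s_1, w_1), \ldots, (s_a, w_a)$ of a fiber, set $f(x) := \prod_i \det(s_i, x)$ and $y := \prod_i w_i$. Then
\[
y^2 = \prod_{i} h(s_i) = \prod_{i,j} \det(s_i, x_j) = \prod_j f(x_j).
\]
These formulas identify $D^a_\circ/\Gamma$ with $(U/\Gm) \times T$, and its double cover $D^a_\circ/\ker \epsilon$ with $Z''$. Therefore
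\[
P^k(Z'') \cong P^k\big((U/\Gm) \times T\big) \oplus P^k(D^a_\circ)^\epsilon.
\]
The first summand is of Tate type, since $(U/\Gm) \times T$ is open in $\pp^a \times \A^{2n}$. The second vanishes by Lemma~\ref{lem:contract}.
\end{proof}

\section{Nonhyperelliptic curves of genus at most 7}

In this section we treat the remaining base cases and prove Theorem~\ref{thm:pure}. Until the last subsection, assume that
\[
3 \leq g \leq 7 \qquad \text{and} \qquad 2g - 2 + n \leq 15.
\]
For a space $X$ over $\M_g$, write $X_n := X \times_{\M_g} \M_{g,n}$.

Stratify $\M_g$ according to the first linear series in the ordered list
\begin{equation} \label{eq:series}
g^1_2, \quad g^2_4, \quad g^1_3, \quad g^2_5, \quad g^1_4
\end{equation}
that a curve possesses. The series are allowed to be incomplete and to have base points. Every curve of genus at most $6$ has a $g^1_4$ \cite[Chapter~V]{ACGH}. In genus $7$, there is one more stratum, the open locus $\M_7^\circ$ of curves with no $g^1_4$.

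\subsection{The plane, trigonal, and tetragonal loci}
Let $g^r_d$ be one of the last four entries of \eqref{eq:series}, and let $\St \subset \M_g$ be the corresponding stratum.

\begin{prop} \label{prop:strata}
The space $\St_n$ has the PTP.
\end{prop}

On a curve in $\St$, every $g^r_d$ is complete and base point free if $r = 1$, and defines an embedding if $r = 2$. Otherwise, subtracting one point or two points, respectively, would produce an earlier series in \eqref{eq:series}. Let $\F$ be the stack of nondegenerate maps $C \to \pp^r$ of degree $d$, with $C$ in $\St$. Then $\F$ is a $\PGL_{r+1}$-torsor over the relative space of $g^r_d$'s, which is proper and surjective over $\St$ \cite[Chapter~XXI]{ACG}. By Lemma~\ref{lem:formal}, it suffices to show that $\F_n$ has the PTP.

For $r = 1$, we use the structure theorem of Casnati and Ekedahl \cite[Theorems~3.4 and~4.4]{CE}; see \cite[Sections~3 and~7]{LVW} for its formulation in terms of stacks. Let $\pi \colon C \to \pp^1$ have degree $d \in \{3,4\}$. The bundle $E := (\pi_*\O_C/\O_{\pp^1})^\vee$ has rank $d-1$ and degree $g+d-1$, and $C$ embeds in $Y := \Proj \Sym E$, with $\O_Y(1)|_C = \omega_\pi$. If $d = 3$, then $C$ is the zero scheme of a section $s$ of $N := \O_Y(3) \otimes \det E^\vee$. If $d = 4$, there is an exact sequence
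\begin{equation} \label{eq:CE}
0 \to F \to \Sym^2 E \to \pi_*\omega_\pi^{\otimes 2} \to 0
\end{equation}
with $F$ of rank $2$, together with an isomorphism $\theta \colon \det F \cong \det E$, and $C$ is the zero scheme of the resulting section $s$ of $N := \O_Y(2) \otimes F^\vee$. These constructions give an equivalence, in families, between covers and the data $(E,s)$, respectively $(E,F,\theta,s)$, for which $s$ cuts out a smooth connected curve.

Stratify $\F$ by the splitting types
\[
E \cong \O(e_1) \oplus \cdots \oplus \O(e_{d-1}) \qquad \text{and, if $d = 4$,} \qquad F \cong \O(f_1) \oplus \O(f_2),
\]
with degrees in nondecreasing order. For $r = 2$, take a single stratum, with $Y := \pp^2$ and $N := \O(d)$. In every case, a stratum is a quotient $[B/G]$, where $B \subset H^0(Y,N)$ is the open set of sections that cut out a curve in $\St$, and $G$ is given in the table below. In the last row, we divide by the scalars $(t,t^2)$, which fix $s$ and act simply transitively on the choices of $\theta$.
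\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
\text{series} & G & \text{summands $N_i$ of $N$} & \deg N_i|_C \\
\hline
g^2_4,\ g^2_5 & \Gm & \O(d) & d^2 \\
g^1_3 & \Aut E & \O_Y(3) \otimes \O_{\pp^1}(-g-2) & 3g+6 \\
g^1_4 & (\Aut E \times \Aut F)/\Gm & \O_Y(2) \otimes \O_{\pp^1}(-f_i), \ i = 1,2 & 4f_2, \ 4f_1 \\
\hline
\end{array}
\]
The degrees follow from $\deg \omega_\pi = 2g-2+2d$ and $f_1 + f_2 = g+3$. Each group $G$ is connected and has a split maximal torus. Fix a stratum, and let $C \subset Y$ be cut out by a section in $B$.

\begin{lem} \label{lem:16}
Each $N_i$ has degree at least $16$ on $C$.
\end{lem}

\begin{proof}
This is clear for plane curves. In the trigonal case $g \geq 4$, because every curve of genus $3$ has a $g^2_4$. In the tetragonal case, we must show that $f_1 \geq 4$. This bound is known \cite[Section~6]{Schreyer}, and we include a proof.

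The curve $C$ is not hyperelliptic, trigonal, or a plane quintic, so its canonical model is an intersection of quadrics, by the Enriques--Babbage theorem \cite[Section~III.3]{ACGH}. Duality for $\pi$ identifies $H^0(\omega_C)$ with $H^0(E(-2))$. Since the pencil is complete, a general fiber $\pi^{-1}(t)$ spans a plane in the canonical space, by Riemann--Roch. The sections of $E(-2)$ thus map the fiber $Y_t \cong \pp^2$ isomorphically onto this plane. By \eqref{eq:CE}, each quadric containing the canonical curve gives a section of $F(-4)$. If $f_1 < 4$, all of these sections lie in the line subbundle $\O(f_2 - 4)$. The quadrics then all contain one conic in $Y_t$, which is a contradiction.
\end{proof}

\begin{lem} \label{lem:eval}
For distinct points $p_1, \ldots, p_n \in C$, the evaluation map
\begin{equation} \label{eq:eval}
H^0(Y, N_i) \to N_i|_{p_1} \oplus \cdots \oplus N_i|_{p_n}
\end{equation}
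is surjective, except possibly in the tetragonal case with
\begin{equation} \label{eq:exception}
g = 7, \qquad (e_1,e_2,e_3) = (3,3,4), \qquad (f_1,f_2) = (4,6), \qquad i = 2.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:16}, we have $\deg N_i|_C - n \geq 16 - n > 2g-2$. The points therefore impose independent conditions on $H^0(C, N_i)$, and it suffices to show that $H^0(Y,N_i) \to H^0(C,N_i)$ is surjective. When $Y$ is a surface, this holds because $H^1(Y,\O_Y) = 0$. In the tetragonal case, twisting \eqref{eq:CE} gives an exact sequence
\[
H^0(Y,N_i) \to H^0(C,N_i) \to H^1(F(-f_i)) \xrightarrow{\ u\ } H^1\big((\Sym^2 E)(-f_i)\big) \to H^1(C,N_i) = 0.
\]
Since $f_1 \geq 4$ and $f_1 + f_2 = g + 3 \leq 10$, the source of $u$ vanishes unless $(f_1,f_2) = (4,6)$ and $i = 2$. In that case it has dimension $1$, so $u$ is injective unless its target vanishes. The vanishing of the target forces $e_1 \geq 3$. As $e_1 + e_2 + e_3 = 10$, we are then in case \eqref{eq:exception}.
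\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strata}]
The space $\F_n$ is stratified by the quotients $[B_n/G]$, where
\[
B_n = \{ (s, p_1, \ldots, p_n) \in B \times \Conf_n(Y) : s(p_1) = \cdots = s(p_n) = 0 \}
\]
and $\Conf_n(Y) \subset Y^n$ is the set of tuples of distinct points. By Lemma~\ref{lem:formal}, it suffices to show that each $B_n$ has the PTP. Over the open subset of $\Conf_n(Y)$ where the maps \eqref{eq:eval} are surjective, the sum of their kernels is a vector bundle. Outside of case \eqref{eq:exception}, Lemma~\ref{lem:eval} shows that $B_n$ is open in this bundle. Since $Y^n$ is stratified by affine spaces, $B_n$ has the PTP.

In case \eqref{eq:exception}, we have $n \leq 3$. The line bundle $\O_Y(1) \otimes \O_{\pp^1}(-3)$ defines a map $\phi \colon Y \to \pp^3$, which is the blowup of a line, with exceptional divisor $\pp^1 \times \pp^1$. Moreover, $N_2 = \phi^*\O(2)$. Up to three distinct points of $\pp^3$ impose independent conditions on quadrics, so the rank of \eqref{eq:eval} for $i = 2$ is the number of distinct points among the $\phi(p_j)$.

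Stratify $\Conf_n(Y)$ by the partition of $\{1, \ldots, n\}$ that records which $\phi(p_j)$ coincide. Each stratum is open in a product with one factor $Y$ for each singleton and one factor $(\pp^1)^{m+1}$ for each block of size $m \geq 2$, so it has the PTP. On the open subset of a stratum where \eqref{eq:eval} is surjective for $i = 1$, both evaluation maps have constant rank. The part of $B_n$ over the stratum is open in the sum of their kernel bundles, by Lemma~\ref{lem:eval} for $i = 1$. Thus $B_n$ is stratified by spaces with the PTP.
\end{proof}

\subsection{The pentagonal locus}
Let $\M^\circ_{7,n}$ be the preimage of $\M_7^\circ$ in $\M_{7,n}$.

\begin{prop} \label{prop:pent}
The coarse space of $\M_7^\circ$ is affine, and $H^k_c(\M_{7,n}^\circ) = 0$ for $k < 18$.
\end{prop}

\begin{proof}
Let $\overline{\mathcal{D}} \subset \Mb_7$ be the closure of the locus of curves with a $g^1_4$. By Harris and Mumford \cite{HM}, it is a divisor of class
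\[
[\overline{\mathcal{D}}] = 15\lambda - 2\delta_0 - 9\delta_1 - 15\delta_2 - 18\delta_3.
\]
By Cornalba and Harris \cite{CH}, the class $b\lambda - \delta$ is ample for $b > 11$, where $\delta = \sum \delta_i$. Hence
\[
15\lambda - \delta = [\overline{\mathcal{D}}] + \delta_0 + 8\delta_1 + 14\delta_2 + 17\delta_3
\]
is represented by an ample effective divisor whose support is exactly $\Mb_7 \smallsetminus \M_7^\circ$. This proves the first statement.

Since $\dim \M_7^\circ = 18$, Artin vanishing on the coarse space shows that a rational local system on $\M_7^\circ$ has no cohomology in degrees above $18$. By Poincar\'e duality, it has no compactly supported cohomology in degrees below $18$. The second statement follows from the Leray spectral sequence for the fiber bundle $\M_{7,n}^\circ \to \M_7^\circ$.
\end{proof}

\subsection{Pure cohomology in degrees at most 15}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
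The space $\M_{0,n}$ is open in $\A^{n-3}$, so it has the PTP. For $g \geq 2$, we have
\[
H^k_c(\M_{g,n}) = 0 \qquad \text{for} \qquad k < \max\{2g, \ 2g-2+n\}.
\]
This is the Poincar\'e dual form of Harer's theorem on the virtual cohomological dimension \cite{Harer}, together with the vanishing in that dimension for $n \leq 1$ \cite{CFP, MSS}; see \cite[Proposition~2.1]{BFP}. We may therefore assume that $g \leq 7$ and $2g-2+n \leq 15$.

Then $n \leq 13 \leq 4g+5$, so $\Hyp_{g,n}$ has the PTP by Theorem~\ref{thm:hyp}. This settles genus $2$. For $g \geq 3$, Propositions~\ref{prop:strata} and~\ref{prop:pent} show that $P^k$ of each of the other strata of $\M_{g,n}$ is of Tate type for $k \leq 15$. The theorem follows from \eqref{eq:excision}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Mb_\Gamma$ run over the domains of the gluing maps onto the boundary divisors of $\Mb_{g,n}$. Each is either $\Mb_{g-1,n+2}$ or a product $\Mb_{g_1,n_1} \times \Mb_{g_2,n_2}$ with $g_1 + g_2 = g$. By \eqref{eq:excision} and Lemma~\ref{lem:formal}\eqref{it:proper}, there is an exact sequence
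\begin{equation} \label{eq:boundary}
0 \to P^k(\M_{g,n}) \to H^k(\Mb_{g,n}) \to \bigoplus_\Gamma H^k(\Mb_\Gamma).
\end{equation}

\begin{lem} \label{lem:list}
For $k \leq 15$, every composition factor of $H^k(\Mb_{g,n})$ is in the list \eqref{eq:list}.
\end{lem}

\begin{proof}
We use induction on $\dim \Mb_{g,n}$. The statement holds for the left term of \eqref{eq:boundary} by Theorem~\ref{thm:pure} and Lemma~\ref{lem:genus1}. If two members of \eqref{eq:list} have total weight at most $15$, then one of them is a power of $\lef$, and their tensor product is again in the list. The statement thus holds for the right term, by induction and the K\"unneth formula.
\end{proof}

It remains to exclude $\s_{16}$ for $g \geq 2$, that is, to show that there are no holomorphic $15$-forms. We restrict them to the boundary, following the strategy used for $11$-forms in \cite{CLP11} and for $g \geq 3$ in \cite[Section~8]{CLP}. The next lemma lets this induction begin in genus $2$. Let $\xi \colon \Mb_{g-1,n+2} \to \Mb_{g,n}$ be the map that glues the last two markings, which we label $x$ and $y$.

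\begin{lem} \label{lem:genus2}
If $\omega$ is a holomorphic $15$-form on $\Mb_{2,n}$, then $\xi^*\omega = 0$.
\end{lem}

\begin{proof}
The locus of curves with rational tails in $\Mb_{1,n+2}$ maps properly and birationally onto the smooth stack $\E^{n+1}$, so $\xi^*\omega$ defines a holomorphic form on $\E^{n+1}$. Let $\mathbb{H}$ be the upper half plane, and let $V := \cc^{n+2}$, with basis $v_1, \ldots, v_n, v_x, v_y$. Pull the form back along the map $\mathbb{H} \times V \to \E^{n+1}$ that sends $(\tau, z)$ to the curve $E_\tau = \cc/(\zz + \tau\zz)$ with the points $z_1, \ldots, z_n, z_x, z_y$.

For fixed $\tau$, we obtain a holomorphic form on the torus $E_\tau^{n+2}$, which must have constant coefficients. It has odd degree and is invariant under $z \mapsto -z$, so it is zero. The pullback of $\xi^*\omega$ is therefore $d\tau \wedge \beta_\tau$, where $\beta_\tau$ is a holomorphic $14$-form on $E_\tau^{n+2}$. Fix $\tau$, and regard $\beta := \beta_\tau$ as an element of $\bigwedge^{14} V^\vee$. We will show that the contraction $\iota_u \beta$ vanishes for a spanning set of vectors $u \in V$.

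Translating all of the points does not change the pointed curve, so $\iota_u \beta = 0$ for $u = (1, \ldots, 1)$. For the other vectors, observe that an alternating form that is invariant under a reflection is killed by contraction with the $(-1)$-eigenvector. Indeed, the contraction equals its own negative on the fixed hyperplane, and it is determined by its restriction to that hyperplane. Since $\xi$ is symmetric in $x$ and $y$, this gives
\[
\iota_v \beta = 0, \qquad \text{where } v := v_x - v_y.
\]

Now let $1 \leq i \leq n$, and let $V_i \subset V$ be the hyperplane $z_i = z_x$. A general point of $\mathbb{H} \times V_i$ maps to the stable curve of genus $2$ obtained by attaching a rational curve carrying the marking $i$ to $E_\tau$ at the two points $z_x$ and $z_y$. The rational curve has an automorphism that fixes the marking and exchanges the nodes, so this family is symmetric in the two points of attachment. Hence $\beta|_{V_i}$ is invariant under the reflection of $V_i$ that exchanges the coordinates $z_i = z_x$ and $z_y$. Its $(-1)$-eigenvector is $v_i + v$. Since $\iota_v\beta = 0$, we conclude that $\iota_{v_i}\beta$ vanishes on $V_i$. It is also killed by $\iota_v$, and $V = V_i \oplus \cc v$, so $\iota_{v_i}\beta = 0$.

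The vectors $(1, \ldots, 1), v, v_1, \ldots, v_n$ span $V$, and so $\beta = 0$.
\end{proof}

\begin{lem} \label{lem:forms}
If $g \geq 2$, then $H^{15,0}(\Mb_{g,n}) = 0$.
\end{lem}

\begin{proof}
We again use induction on the dimension. Let $\omega$ be a holomorphic $15$-form. By Theorem~\ref{thm:pure}, we have $P^{15}(\M_{g,n}) = 0$. By \eqref{eq:boundary}, it then suffices to show that $\omega$ pulls back to zero on each $\Mb_\Gamma$. We have $\xi^*\omega = 0$, by Lemma~\ref{lem:genus2} if $g = 2$ and by induction if $g \geq 3$.

Consider $\Mb_\Gamma = \Mb_{g_1,n_1} \times \Mb_{g_2,n_2}$. By Lemma~\ref{lem:list}, neither factor has a nonzero holomorphic $p$-form for $0 < p < 11$. By the K\"unneth formula, the pullback of $\omega$ is a sum $\omega_1 + \omega_2$ of $15$-forms pulled back from the two factors. If $g_2 = 0$, then $g_1 = g$, and $\omega_1 = 0$ by induction. If $g_2 > 0$, choose a curve $C_2 \in \Mb_{g_2,n_2}$ with a nonseparating node. Then $\omega_1$ is the pullback of $\omega$ along $\Mb_{g_1,n_1} \times \{C_2\} \to \Mb_{g,n}$. This map factors through $\xi$, so again $\omega_1 = 0$. By symmetry, $\omega_2 = 0$.
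\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structure $H^k(\Mb_{g,n})$ is pure of weight $k$. By Lemma~\ref{lem:list}, each of its composition factors is $\lef\s_{12}$ if $k = 13$, is $\lef^7$ if $k = 14$, and is $\lef^2\s_{12}$ or $\s_{16}$ if $k = 15$. Since $\s_{16}$ has a nonzero part of type $(15,0)$, Lemma~\ref{lem:forms} rules it out when $g \geq 2$. These factors are irreducible both as Hodge structures and as Galois representations, so a composition series of motivic structures computes the semi-simplification in either category.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES \textbf{88} (1998), 97--127.

\bibitem{ACG} E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of algebraic curves, Vol.~II}, Springer, 2011.

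\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{AV} A.~Arsie and A.~Vistoli, \emph{Stacks of cyclic covers of projective spaces}, Compos. Math. \textbf{140} (2004), 647--666.

\bibitem{Bergstrom} J.~Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. \textbf{14} (2009), 259--296.

\bibitem{BFP} J.~Bergstr\"om, C.~Faber, and S.~Payne, \emph{Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves}, Ann. of Math. \textbf{199} (2024), 1323--1365.

\bibitem{BIKL} A.~Bradford, A.~Iribar L\'opez, A.~Kretschmer, and H.~Larson, \emph{The fifteenth cohomology group of moduli spaces of stable curves}, arXiv:2610.14377.

\bibitem{CLhyp} S.~Canning and H.~Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.

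\bibitem{CL} S.~Canning and H.~Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem{CLP11} S.~Canning, H.~Larson, and S.~Payne, \emph{The eleventh cohomology group of $\Mb_{g,n}$}, Forum Math. Sigma \textbf{11} (2023).

\bibitem{CLP} S.~Canning, H.~Larson, and S.~Payne, \emph{Extensions of tautological rings and motivic structures in the cohomology of $\Mb_{g,n}$}, Forum Math. Pi \textbf{12} (2024), arXiv:2307.08830.

\bibitem{CLPW} S.~Canning, H.~Larson, S.~Payne, and T.~Willwacher, \emph{Moduli spaces of curves with polynomial point counts}, preprint, 2024.

\bibitem{CE} G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I. A general structure theorem, covers of degree $3$, $4$ and Enriques surfaces}, J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem{ChenevierLannes} G.~Chenevier and J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

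\bibitem{CFP} T.~Church, B.~Farb, and A.~Putman, \emph{The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension}, Int. Math. Res. Not. (2012), 5025--5030.

\bibitem{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 455--475.

\bibitem{DeligneForms} P.~Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki 1968/69, Exp.~355.

\bibitem{HodgeIII} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{DP} A.~Diaconu and V.~Pa\c{s}ol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, arXiv:1808.09667.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Tautological and non-tautological cohomology of the moduli space of curves}, Handbook of moduli, Vol.~I, 2013, arXiv:1101.5489.

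\bibitem{FL} C.~Fontanari and E.~Looijenga, \emph{A perfect stratification of $\M_g$ for $g \leq 5$}, arXiv:0708.3424.

\bibitem{FoP} C.~Fontanari and S.~Pascolutti, \emph{An affine open covering of $\M_g$ for $g \leq 5$}, arXiv:1103.2646.

\bibitem{Getzler} E.~Getzler, \emph{The semi-classical approximation for modular operads}, Comm. Math. Phys. \textbf{194} (1998), 481--492.

\bibitem{Harer} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem{LVW} A.~Landesman, R.~Vakil, and M.~M.~Wood, \emph{Low degree Hurwitz stacks in the Grothendieck ring}, arXiv:2203.01840.

\bibitem{Larson} H.~Larson, \emph{Chow rings, cohomology rings, and point counts of moduli spaces of curves}, arXiv:2606.29656.

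\bibitem{MSS} S.~Morita, T.~Sakasai, and M.~Suzuki, \emph{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. \textbf{162} (2013), 965--1002.

\bibitem{Payne} S.~Payne, \emph{On the Hodge and Tate conjectures for moduli spaces of curves}, arXiv:2605.20453.

\bibitem{Petersen} D.~Petersen, \emph{Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. \textbf{275} (2015), 39--61.

\bibitem{Ribet} K.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977.

\bibitem{Schreyer} F.-O.~Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. \textbf{275} (1986), 105--137.

\end{thebibliography}

\end{document}
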